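\documentclass{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Asymmetric modular spectra of coamenable compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of the operators $\rho_U$ of a compact quantum group are known to be symmetric under inversion when the dual has subexponential growth. We show that coamenability is not enough for this, by constructing counterexamples in every dimension at least three. We also prove that it is enough when the fusion rules are commutative.
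\end{abstract}

\maketitle

\section{Introduction}

Every finite dimensional unitary representation $U$ of a compact quantum group $\GG$ comes with a positive invertible operator $\rho_U$ satisfying $\Tr(\rho_U)=\Tr(\rho_U^{-1})=\dim_q(U)$. These operators determine the modular group $\sigma^h$ of the Haar state $h$ and the scaling group $\tau$. One says that $\rho_U$ has \emph{symmetric eigenvalues} if $\rho_U$ and $\rho_U^{-1}$ have the same eigenvalues, counted with multiplicity. This holds for $q$-deformations of compact semisimple Lie groups, thanks to the longest element of the Weyl group. It fails for suitable free unitary quantum groups, where $\rho_U$ is subject only to the trace condition above \cite{NT}. The former are coamenable and the latter are not.

The question of when the eigenvalues are symmetric was raised in \cite[Section 3]{KSBounded} and \cite{Krajczok}; a connection with growth had been noticed earlier by Pinzari \cite{Pinzari}. Krajczok \cite{Krajczok} proved that symmetry holds when the dimensions of the irreducible subrepresentations of $U^{\otimes r}$ grow subexponentially in $r$, and in particular whenever $\widehat{\GG}$ has subexponential growth. The condition $\Sp(\rho_U)=\Sp(\rho_U^{-1})$ was later used as a hypothesis in the study of factors arising from compact quantum groups \cite[Lemma 5.15, Theorem 5.18]{KSExamples}.

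Subexponential growth of $\widehat{\GG}$ implies coamenability of $\GG$ \cite{BV,DPR}. The results above leave undecided whether coamenability alone forces symmetry. We show that it does not.

\medskip
\noindent\textbf{Theorem A.} For all integers $m>n\ge 1$ there is a coamenable compact matrix quantum group whose fundamental representation $U$ is irreducible, has dimension $m+n$ and satisfies
\[
\rho_U=\sqrt{\tfrac{n^2+1}{m^2+1}}\;\bigl(m\I_m\oplus n^{-1}\I_n\bigr).
\]
In particular $\Sp(\rho_U)\ne\Sp(\rho_U^{-1})$.
\medskip

In dimensions $1$ and $2$ the trace condition already gives symmetry, so the smallest example
\[
\rho_U=\sqrt{2/5}\,\diag(2,2,1)
\]
has the least possible dimension. For this quantum group $\tau$ has period $2\pi/\log 2$, while $\sigma^h_t\neq\id$ for all $t\ne0$, since $\sigma^h_t=\id$ would force $2^{it}=5^{it}=1$. With symmetric spectra, $\tau_t=\id$ always implies $\sigma^h_t=\id$. Taking $n=1$ and $m\to\infty$ we get $\|\rho_U\|<\sqrt2$ and $\|\rho_U^{-1}\|\to\infty$. Hence coamenability does not even give a bound for $\|\rho_U^{-1}\|$ in terms of $\|\rho_U\|$.

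Our second result is a sufficient condition for symmetry which involves no growth assumption. It shows that any coamenable counterexample must have noncommutative fusion rules.

\medskip
\noindent\textbf{Theorem B.} Let $\GG$ be a coamenable compact quantum group and $U$ a finite dimensional unitary representation such that $U\otimes V\simeq V\otimes U$ for all $V\in\Irr(\GG)$. Then $\rho_U$ has symmetric eigenvalues.
\medskip

To prove Theorem A we use the tensor categories which Arano and Vaes attach to group actions \cite[Proposition 2.2]{AV}, see also \cite[Section 2.2]{RV}. Vaes and Valvekens \cite[Proposition 6.1]{VV} obtained fibre functors on such categories from subgroups acting simply transitively. We use a transitive subgroup with infinite stabilisers, and compensate for them with an irreducible projective representation. This is an infinite version of Ostrik's construction for finite groups \cite{Ostrik}. The asymmetry comes from the two different degrees of a biregular tree. Theorem B rests on a formula for the spectrum of $\rho_U$ in terms of asymptotic ratios of dimensions. Such ratios also appear in the work of Neshveyev and Yamashita on Poisson boundaries \cite{NY}; the proof given here is a direct estimate.

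\section{Proof of Theorem A}

Our conventions are those of \cite{NT}. In particular, in a basis in which $\rho_U=\diag(\rho_k)$, the conjugate representation is $\bar U_{k,l}=(\rho_k/\rho_l)^{1/2}U_{k,l}^*$. Every standard solution $(R_U,\bar R_U)$ of the conjugate equations for $U$ satisfies
\begin{equation}\label{eq:standard}
\bar R_U^*(Q\otimes\I)\bar R_U=\Tr(\rho_UQ),\qquad R_U^*(\I\otimes Q)R_U=\Tr(\rho_U^{-1}Q)
\end{equation}
for all operators $Q$ on the space of $U$. We write $\chi_U$ for the character of $U$, viewed in the reduced C$^*$-algebra of $\GG$. We need two standard results.
\begin{itemize}
\item Tannaka--Krein duality \cite[Theorem 2.3.2]{NT}: a rigid C$^*$-tensor category with simple unit, together with a unitary fibre functor, is unitarily monoidally equivalent to $\Rep(\GG)$ with its forgetful functor, for some compact quantum group $\GG$.
\item The Kesten criterion of Skandalis \cite[Theorem 6.1]{Banica}: a compact matrix quantum group with fundamental representation $U$ is coamenable if and only if $2\dim(U)\in\Sp(\chi_U+\chi_U^*)$.
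\end{itemize}

A \emph{bundle} over a set $X$ is a family of Hilbert spaces $\mc{H}=(\mc{H}_x)_{x\in X}$. If a group $\Lambda$ acts on $X$, then a \emph{$\Lambda$-bundle} is a bundle on which $\Lambda$ acts by unitaries $\mc{H}_x\to\mc{H}_{gx}$. For a set of directed edges $E\subseteq X\times X$, let $\bar E$ be the set of reversed edges and put
\[
(E\mc{H})_x=\bigoplus_{y\,:\,(x,y)\in E}\mc{H}_y.
\]
If $E$ is $\Lambda$-invariant and $\mc{H}$ is a $\Lambda$-bundle, then so is $E\mc{H}$. Theorem A is a special case of the following construction.

\begin{proposition}\label{prop:graph}
Let $(X,E)$ be a directed graph with finite out-degree $p\ge1$ and finite in-degree $p'\ge1$, and let $D$ be a group acting on it transitively on vertices and on edges. Let $\Lambda$ be a group acting transitively on $X$ through a homomorphism $\Lambda\to D$, and let $\mc{H}$ be a non-zero $\Lambda$-bundle. Assume that
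\begin{enumerate}[(1)]
\item the stabiliser in $\Lambda$ of some vertex $x$ acts irreducibly on $\mc{H}_x$;
\item $E$ is a disjoint union of non-empty $\Lambda$-invariant sets $E_1,\dotsc,E_s$, with out-degrees $p_k$ and in-degrees $p'_k$, such that $m_k=\sqrt{p_kp'_k}$ is an integer and both $E_k\mc{H}$ and $\bar E_k\mc{H}$ are unitarily isomorphic to $\mc{H}^{\oplus m_k}$ as $\Lambda$-bundles;
\item the supremum of $\sum_{(x,y)\in E}\xi(x)\xi(y)$ over finitely supported unit vectors $\xi\ge0$ in $\ell^2(X)$ is at least $m_1+\dots+m_s$.
\end{enumerate}
Then there is a coamenable compact matrix quantum group whose fundamental representation $U$ is irreducible and satisfies
\[
\rho_U=\sqrt{p'/p}\;\bigoplus_{k=1}^s\sqrt{p_k/p'_k}\;\I_{m_k}.
\]
\end{proposition}

We postpone the proof and first apply the proposition.

\begin{proof}[Proof of Theorem A]
\emph{The graph.} For $l\in\ZZ$ put $d_l=m$ if $l$ is even and $d_l=n$ if $l$ is odd, and let $A_l=(\ZZ/d_l\ZZ)^2$. Let $T$ be the set of pairs $(l,f)$ with $l\in\ZZ$ and $f\in\bigoplus_{l'<l}A_{l'}$. We call $l$ the \emph{height} of $(l,f)$, and we call a vertex even or odd according to its height. Join $(l,f)$ to its \emph{parent}, which has height $l-1$ and is obtained by restricting $f$. As the functions $f$ have finite support, any two vertices have a common ancestor, so $T$ is a tree. Even vertices have degree $m^2+1$ and odd vertices have degree $n^2+1$. Hence the group $\Aut^+(T)$ of parity preserving automorphisms is transitive on the edges of $T$. Write $o_0=(0,0)$ and $o_1=(1,0)$.

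Let $X$ be the set of sequences $x=(x_j)_{j\in\ZZ}$ in $T$ with the following two properties:
\begin{itemize}
\item $x_j=o_1$ for $j\ll0$ and $x_j=o_0$ for $j\gg0$;
\item there is $k(x)\in\ZZ$ such that $x_j$ is odd for $j<k(x)$ and even for $j\ge k(x)$.
\end{itemize}
Let $(x,y)\in E$ if $y$ is obtained from $x$ by replacing $x_{k(x)}$ with one of its neighbours in $T$. Then $k(y)=k(x)+1$, and
\[
p=m^2+1,\qquad p'=n^2+1.
\]
The group $D=\bigl(\bigoplus_{\ZZ}\Aut^+(T)\bigr)\rtimes\ZZ$ acts on $(X,E)$, with $\ZZ$ acting by shifts. After a shift, any two vertices have the same value of $k$, and then they differ in finitely many coordinates, each time by vertices of the same parity. It follows that $D$ is transitive on $X$. Since $\Aut^+(T)$ is edge-transitive, $D$ is transitive on $E$ as well.

Split $E=E_1\sqcup E_2$, where in $E_1$ the vertex $x_{k(x)}$ is replaced by a child and in $E_2$ by its parent. The degrees are
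\begin{equation}\label{eq:degrees}
(p_1,p'_1)=(m^2,1),\qquad (p_2,p'_2)=(1,n^2),
\end{equation}
so $m_1=m$ and $m_2=n$.

\emph{The bundle.} Call the elements $z=(j,l)$ of $\ZZ^2$ \emph{sites}, and write $d_z=d_l$, $A_z=A_l$. A vertex $x\in X$ with $x_j=(l_j,f_j)$ is encoded by the pair $(S,f)$, where
\[
S=\{(j,l)\mid l<l_j\},\qquad f\in\bigoplus_{z\in S}A_z,\qquad f(j,l)=f_j(l).
\]
Let $(e_c)_{c\in\ZZ/d_z\ZZ}$ be the standard basis of $\CC^{d_z}$. For $a=(a_1,a_2)\in A_z$ define the Weyl operator $W_z(a)e_c=e^{2\pi i a_2c/d_z}e_{c+a_1}$. Then
\begin{equation}\label{eq:weyl}
W_z(a)W_z(b)=\omega_z(a,b)W_z(a+b),\qquad \omega_z(a,b)=e^{2\pi i a_2b_1/d_z}.
\end{equation}
The operators $d_z^{-1/2}W_z(a)$ form an orthonormal basis of $M_{d_z}(\CC)$ for the Hilbert--Schmidt inner product. Put
\[
\mc{H}_{(S,f)}=\bigotimes_{z\notin S}\CC^{d_z},
\]
where the infinite tensor product is taken with respect to the vectors $e_0$. Let $\Lambda$ be the group of automorphisms of this bundle generated by the following two families.
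\begin{enumerate}[(a)]
\item One automorphism $g_{z,a}$ for each site $z$ and each $a\in A_z$. If $z\notin S$, it fixes $(S,f)$ and acts on the fibre by $W_z(a)$ in the leg $z$. If $z\in S$, it adds $a$ to $f(z)$. In this case the old and the new fibre are the same tensor product, and the map between them is multiplication by $\omega_z(a,f(z))$.
\item The automorphisms which relabel $S$, $f$ and the tensor legs according to the permutation $(j,l)\mapsto(j+1,l)$ of the sites, or according to a permutation $(j,l)\mapsto(j,l+2\delta_{j,j_0})$ with $j_0\in\ZZ$. These permutations preserve $d_z$.
\end{enumerate}
Each generator acts on $X$ as an element of $D$ and preserves $E_1$ and $E_2$. The generators (b) are transitive on the sets $S$ which occur, and for fixed $S$ the generators (a) are transitive on the functions $f$. So $\Lambda$ is transitive on $X$. The stabiliser of $(S,f)$ contains all $g_{z,a}$ with $z\notin S$. These generate the full matrix algebra in every leg of $\mc{H}_{(S,f)}$, which gives condition (1).

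\emph{Condition (2).} Let $E'$ be one of $E_1,\bar E_1,E_2,\bar E_2$. Put $d=m$ in the first two cases and $d=n$ in the last two. The edges of $E'$ leaving $x=(S,f)$ change $S$ at a single site $z$, with $d_z=d$. This site depends only on $S$, in a way which is equivariant for the permutations in (b). There are two cases.

If $E'$ is $E_1$ or $\bar E_2$, then $z\notin S$ and the out-neighbours of $x$ are all the extensions of $f$ to $S\cup\{z\}$. Thus
\[
(E'\mc{H})_x=\ell^2(A_z)\otimes\bigotimes_{z'\notin S\cup\{z\}}\CC^{d_{z'}}.
\]
Apply the unitary $\ell^2(A_z)\to M_d(\CC)\cong\CC^d\otimes\CC^d$ given by $\delta_b\mapsto d^{-1/2}W_z(b)$. Regard the factor $\CC^d$ on which left multiplication acts as the leg $z$. We obtain a unitary $(E'\mc{H})_x\to\mc{H}_x\otimes\CC^d$. The generator $g_{z,a}$ fixes $x$ and acts on $\ell^2(A_z)$ by $\delta_b\mapsto\omega_z(a,b)\delta_{a+b}$. By \eqref{eq:weyl} this becomes left multiplication by $W_z(a)$, which is the action of $g_{z,a}$ on $\mc{H}_x$.

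If $E'$ is $\bar E_1$ or $E_2$, then $z\in S$ and the only out-neighbour of $x$ is the restriction of $f$ to $S\setminus\{z\}$. Thus $(E'\mc{H})_x=\mc{H}_x\otimes\CC^d$, the last factor being the leg $z$. Apply the unitary $\I\otimes W_z(f(z))^*$. The generator $g_{z,a}$ maps $(E'\mc{H})_x$ to $(E'\mc{H})_{g_{z,a}x}$ by $\I\otimes W_z(a)$. By \eqref{eq:weyl} this becomes the scalar
\[
W_z(f(z)+a)^*\,W_z(a)\,W_z(f(z))=\omega_z(a,f(z)),
\]
which is again the action of $g_{z,a}$ on $\mc{H}_x$.

In both cases the generators $g_{z',a}$ with $z'\ne z$ act by the same formula before and after the identification. The generators (b) are intertwined too, since the unitaries were defined by a formula depending only on $d$ and $f(z)$. Hence $E'\mc{H}\cong\mc{H}^{\oplus d}$.

\emph{Condition (3).} This is an instance of the computation of spectral radii of graphs with an amenable transitive group, cf.~\cite{SW}. We give explicit test functions. Fix $L,M\ge1$ and let $T_M$ consist of $o_0$ and its descendants of height less than $2M$. Let $N_l$ be the number of vertices of $T_M$ of height $l$, and put $\varphi(v)=N_l^{-1/2}$ for each such vertex $v$. The sum of $\varphi^2$ over the even vertices of $T_M$ equals $M$, and so does the sum over the odd ones. Moreover
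\[
\sum_{\{v,w\}\text{ edge of }T_M}\varphi(v)\varphi(w)=\sum_{l=0}^{2M-2}\sqrt{N_{l+1}/N_l}=Mm+(M-1)n.
\]
For $x\in X$ set $\xi(x)=\prod_{j=1}^L\varphi(x_j)$ if $x_j=o_1$ for $j\le0$, $x_j\in T_M$ for $1\le j\le L$ and $x_j=o_0$ for $j>L$. Otherwise set $\xi(x)=0$. Grouping the terms according to $k(x)\in\{1,\dotsc,L+1\}$, we find
\[
\|\xi\|^2=(L+1)M^L,\qquad \sum_{(x,y)\in E}\xi(x)\xi(y)=LM^{L-1}\bigl(Mm+(M-1)n\bigr).
\]
The quotient tends to $m+n$ as $L,M\to\infty$.

Proposition \ref{prop:graph} and \eqref{eq:degrees} now give a coamenable quantum group with the stated operator $\rho_U$. The product of its largest and smallest eigenvalue is $(n+n^{-1})/(m+m^{-1})\ne1$, so $\Sp(\rho_U)\neq\Sp(\rho_U^{-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
\emph{The category.} For a group $\Gamma$ acting transitively on $X$, let $\mc{C}(\Gamma)$ be the category of $\Gamma$-bundles $K=(K_{x,y})$ over $X\times X$ for which the spaces $\bigoplus_yK_{x,y}$ and $\bigoplus_yK_{y,x}$ are finite dimensional. Morphisms are equivariant families of operators between the fibres. The tensor product is
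\[
(K\otimes K')_{x,y}=\bigoplus_{w\in X}K_{x,w}\otimes K'_{w,y},
\]
and the unit $\I$ has fibre $\CC$ on the diagonal and $0$ elsewhere. This is a C$^*$-tensor category. By transitivity its unit is simple and its morphism spaces are finite dimensional.

We identify an invariant set of edges with the object having fibre $\CC$ on these edges and $0$ elsewhere. Tensor products of $E$ and $\bar E$ then have orthonormal bases indexed by walks. Define $R\colon\I\to\bar E\otimes E$ and $\bar R\colon\I\to E\otimes\bar E$ by sending the unit vector at $(x,x)$ to
\[
\sum_{y\,:\,(y,x)\in E}(x,y,x)\qquad\text{and}\qquad\sum_{y\,:\,(x,y)\in E}(x,y,x),
\]
respectively. These morphisms solve the conjugate equations, with $R^*R=p'$ and $\bar R^*\bar R=p$. Let $\mc{C}$ be the smallest full subcategory of $\mc{C}(D)$ which contains $\I,E,\bar E$ and is closed under tensor products, finite direct sums and subobjects. It is rigid. The object $E$ is simple in $\mc{C}$, because $D$ is edge-transitive. So a standard solution for $E$ is
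\begin{equation}\label{eq:solution}
\bigl((p/p')^{1/4}R,\ (p'/p)^{1/4}\bar R\bigr).
\end{equation}

\emph{The fibre functor.} The category $\mc{C}(\Lambda)$ acts on $\Lambda$-bundles over $X$ by $(K\mc{H})_x=\bigoplus_yK_{x,y}\otimes\mc{H}_y$. By transitivity and (1), the only endomorphisms of $\mc{H}$ are scalars. Let $\mc{P}\subseteq\mc{C}(\Lambda)$ be the full subcategory of those $K$ for which $K\mc{H}$ is a finite multiple of $\mc{H}$. It is closed under tensor products, finite direct sums and subobjects. For $K\in\mc{P}$ put
\[
F(K)=\Mor_\Lambda(\mc{H},K\mc{H}).
\]
This is a finite dimensional Hilbert space, with inner product given by the scalars $v^*w$. Morphisms act on it by composition. The maps
\[
F(K)\otimes F(K')\to F(K\otimes K'),\qquad v\otimes w\mapsto(\id_K\otimes w)v,
\]
are natural, associative and isometric. They are unitary, since the two sides have the same dimension. So $F$ is a unitary tensor functor on $\mc{P}$.

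By (2), the objects $E_k$ and $\bar E_k$ lie in $\mc{P}$. Hence restriction along $\Lambda\to D$ maps $\mc{C}$ into $\mc{P}$, and composing it with $F$ gives a unitary fibre functor on $\mc{C}$. Let $\GG$ be the corresponding compact quantum group and $U$ the representation corresponding to $E$. Then $U$ is irreducible and fundamental, and it acts on the space $F(E)$ of dimension $m_1+\dots+m_s$.

\emph{The operator $\rho_U$.} Let $P_k$ be the projection of $E$ onto $E_k$ in $\mc{P}$. Then $Q_k=F(P_k)$ is a projection of rank $m_k$ on $F(E)$, and $\sum_kQ_k=\I$. Counting edges gives
\[
\bar R^*(P_k\otimes\id)\bar R=p_k,\qquad R^*(\id\otimes P_k)R=p'_k.
\]
Applying $F$ and using \eqref{eq:standard} for the solution \eqref{eq:solution}, we get
\[
\Tr(\rho_UQ_k)=\sqrt{p'/p}\;p_k,\qquad\Tr(\rho_U^{-1}Q_k)=\sqrt{p/p'}\;p'_k.
\]
The product of these two numbers is $m_k^2=\Tr(Q_k)^2$. This is the equality case of the Cauchy--Schwarz inequality for $\rho_U^{1/2}Q_k$ and $\rho_U^{-1/2}Q_k$ in the Hilbert--Schmidt inner product. Consequently $\rho_UQ_k$ is a multiple of $Q_k$. The multiple is $\sqrt{p'/p}\;p_k/m_k=\sqrt{p'/p}\sqrt{p_k/p'_k}$, as claimed.

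\emph{Coamenability.} Put $\chi=\chi_U+\chi_U^*$. The moment
\[
h(\chi^r)=\dim\Mor_{\mc{C}}\bigl(\I,(E\oplus\bar E)^{\otimes r}\bigr)
\]
is the number of $D$-orbits of closed walks of length $r$ with steps in the disjoint union of $E$ and $\bar E$. Let $Y\subseteq X$ be finite and let $B_Y$ be the restriction to $Y\times Y$ of the sum of the adjacency matrices of $E$ and $\bar E$. It is a symmetric matrix, and there are $\Tr(B_Y^{2r})\ge\|B_Y\|^{2r}$ closed walks of length $2r$ inside $Y$. If $g\in D$ maps one such walk to another, the image is determined by the restriction of $g$ to the visited vertices, which is a map from a subset of $Y$ to $Y$. So each orbit contains at most $|Y|^{|Y|}$ of these walks, and
\[
\|\chi\|^{2r}\ge h(\chi^{2r})\ge|Y|^{-|Y|}\,\|B_Y\|^{2r}.
\]
Letting $r\to\infty$ and using (3), we obtain $\|\chi\|\ge\sup_Y\|B_Y\|\ge2\dim(U)$. The reverse inequality always holds. As $h$ is faithful on the reduced C$^*$-algebra and all moments of $\chi$ are non-negative, $\|\chi\|\in\Sp(\chi)$. The Kesten criterion shows that $\GG$ is coamenable.
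\end{proof}

\section{Proof of Theorem B}

For $V,W\in\Irr(\GG)$ let $N_{U,V}^W$ be the multiplicity of $W$ in $U\otimes V$, and put $\theta(V)=\dim_q(V)/\dim(V)$. We prove a quantitative statement, valid for all compact quantum groups.

\begin{proposition}\label{prop:ratio}
Let $U$ be a finite dimensional unitary representation of a compact quantum group $\GG$, and let $\xi\ge0$ be a finitely supported unit vector in $\ell^2(\Irr(\GG))$. Put
\[
\varepsilon=\dim(U)-\sum_{V,W}N_{U,V}^W\,\xi(V)\xi(W).
\]
Then $\varepsilon\ge0$, and for every $t\in\RR$
\[
\Bigl|\Tr(\rho_U^{it})-\sum_{V,W}N_{U,V}^W\,\xi(V)\xi(W)\Bigl(\frac{\theta(V)}{\theta(W)}\Bigr)^{it}\Bigr|\le\varepsilon+|t|\sqrt{8\varepsilon\dim(U)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem B]
By coamenability the counit is bounded on the reduced C$^*$-algebra, so $\|\chi_U+\chi_U^*\|=2\dim(U)$. Since $h$ is faithful, this is also the norm of left multiplication by $\chi_U+\chi_U^*$ on the closed span of the characters in $\mathrm{L}^2(\GG)$. In the orthonormal basis $(\chi_V)_{V\in\Irr(\GG)}$ this operator has the non-negative symmetric matrix $(N_{U,V}^W+N_{U,W}^V)$. Therefore we can choose $\xi$ in Proposition \ref{prop:ratio} with $\varepsilon$ arbitrarily small.

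By assumption $N_{U,V}^W=N_{V,U}^W=N_{\bar U,\bar V}^{\bar W}$, and we always have $\theta(\bar V)=\theta(V)$. So replacing $U$ by $\bar U$ and $\xi$ by $V\mapsto\xi(\bar V)$ changes neither $\varepsilon$ nor the sum which approximates the trace. Letting $\varepsilon\to0$ we get
\[
\Tr(\rho_U^{it})=\Tr(\rho_{\bar U}^{it})=\Tr(\rho_U^{-it})\qquad(t\in\RR).
\]
Linear independence of the characters of $\RR$ shows that the eigenvalues are symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
Choose a basis in which $\rho_U=\diag(\rho_k)$, with matrix units $e_{k,l}$. For $V,W\in\Irr(\GG)$ let $P_W$ be the projection onto the $W$-isotypic component of $U\otimes V$. The orthogonality relations and the equality $\rho_{U\otimes V}=\rho_U\otimes\rho_V$ give
\[
a_k(V,W):=h(\chi_W^*\,U_{k,k}\,\chi_V)=\frac{\Tr\bigl((e_{k,k}\otimes\rho_V^{-1})P_W\bigr)}{\rho_k\dim_q(W)}\ge0.
\]
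We have $\sum_ka_k(V,W)=N_{U,V}^W$. Since $\sum_WP_W=\I$, also
\[
\sum_Wa_k(V,W)\dim_q(W)=\rho_k^{-1}\dim_q(V).
\]
As $a_k(V,W)$ is real, it equals $h(\chi_V^*\,\bar U_{k,k}\,\chi_W)$. The same identity for $\bar U$, whose $k$-th eigenvalue is $\rho_k^{-1}$, therefore reads
\[
\sum_Va_k(V,W)\dim_q(V)=\rho_k\dim_q(W).
\]
Consider two functions of the triple $(k,V,W)$,
\[
r_1=\frac{\rho_k\dim_q(W)}{\dim_q(V)},\qquad r_2=\frac{\dim(W)}{\dim(V)}.
\]
The identities above, together with Frobenius reciprocity for $r_2$, say that
\begin{equation}\label{eq:balance}
\sum_Wa_kr_1=\sum_Va_kr_1^{-1}=1,\qquad\sum_{k,W}a_kr_2=\sum_{k,V}a_kr_2^{-1}=\dim(U),
\end{equation}
where $a_k=a_k(V,W)$. Expanding the square, we obtain for $j=1,2$
\begin{equation}\label{eq:square}
\sum_{k,V,W}a_k(V,W)\bigl(r_j^{1/2}\xi(V)-r_j^{-1/2}\xi(W)\bigr)^2=2\varepsilon.
\end{equation}
In particular $\varepsilon\ge0$.

Let $\mu$ be the measure giving mass $a_k(V,W)\xi(V)\xi(W)$ to the triple $(k,V,W)$. Its total mass is $\dim(U)-\varepsilon$. By \eqref{eq:square} and the inequality $|\log u|\le|u^{1/2}-u^{-1/2}|$, both functions $\log\bigl(r_j\xi(V)/\xi(W)\bigr)$ have norm at most $\sqrt{2\varepsilon}$ in $\mathrm{L}^2(\mu)$. Their difference is $\log\bigl(\rho_k\theta(W)/\theta(V)\bigr)$, which thus has norm at most $\sqrt{8\varepsilon}$. Hence
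\[
\Bigl|\int\rho_k^{it}\,\mathrm{d}\mu-\int\Bigl(\frac{\theta(V)}{\theta(W)}\Bigr)^{it}\mathrm{d}\mu\Bigr|\le|t|\sqrt{8\varepsilon\dim(U)}.
\]
The second integral is the sum in the statement. The first equals $\sum_k\mu_k\rho_k^{it}$, where $\mu_k$ is the mass of the triples with first entry $k$. The Cauchy--Schwarz inequality and the first part of \eqref{eq:balance} give $\mu_k\le1$. Since $\sum_k(1-\mu_k)=\varepsilon$, the first integral differs from $\Tr(\rho_U^{it})$ by at most $\varepsilon$.
\end{proof}

\end{document}
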